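\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumitem}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fg}{{\mathfrak g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\def\labelenumi{\rm(\roman{enumi})}

\begin{document}
\title[$RR$-Spaces and the Density Property]
{Rosay-Rudin-Spaces, First Integrals and the Density Property}
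\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tame sets, density property, flexible varieties}

\begin{abstract}
In every Stein manifold with the density property, sparse discrete sets are
tame, weak and strong tameness agree, and injections between tame sets extend
to automorphisms. Conversely, an $RR$-space has the density property unless its
automorphisms preserve a flat connection on the canonical bundle.

For smooth affine varieties with a non-trivial $(\C,+)$-action this proves
Winkelmann's conjecture that the $RR$-spaces are exactly the manifolds with the
density property.
\end{abstract}
\maketitle

\section{Introduction}

Rosay and Rudin \cite{RR} discovered that the infinite discrete subsets of
$\C^n$, $n\ge2$, are not all alike. Some of them, the {\em tame} ones, can be
moved onto $\N\times\{0\}^{n-1}$ by a holomorphic automorphism. Every
sufficiently sparse set is tame, and any injection between two tame sets is
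the restriction of an automorphism.

For other manifolds there is a weak \cite{W1} and a strong \cite{AU1} notion of
tameness. Winkelmann \cite{W3} collected the relevant features of $\C^n$ in
four axioms, which define the class of {\em $RR$-spaces}. He showed that this
class contains the Danielewski surfaces and, by \cite{W2}, the character-free
linear algebraic groups. He also conjectured the following
(\cite{W3}, \S2.6; dimension at least two is understood).
\begin{enumerate}[label=(C\arabic*)]
\item All smooth flexible affine varieties are $RR$-spaces.
\item For Stein manifolds, being an $RR$-space is equivalent to the density
property.
\end{enumerate}

The best result so far is due to Dvorsky \cite{D}. He proved that quotients of
semisimple groups by reductive subgroups are $RR$-spaces, leaving open the case
of non-trivial finite stabilizers. For a general Stein manifold with the
density property, Andrist and Ugolini showed that any two strongly tame sets
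are equivalent (\cite{AU1}, Proposition~2.4). To our knowledge the existence of
such sets was known only for special classes of manifolds, for instance affine
homogeneous spaces \cite{AU2}.

Here we treat both directions of (C2). The density property implies all three
axioms which concern discrete sets. An $RR$-space has the density property
unless it carries an invariant volume form, in a multivalued sense. Together
these results prove (C2) for every smooth affine variety with a non-trivial
$(\C,+)$-action. We also characterize $RR$-spaces by a convexity condition,
and deduce (C1) in dimension two and in several other cases. We do not prove
the two conjectures in full generality; \S\ref{ss-conj} states what is missing.

\section{RR-Spaces}

\subsection{Tameness}
Manifolds are connected and second countable. Vector fields and automorphisms
are holomorphic, and discrete sets are closed.

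An infinite discrete set $D\subset X$ is {\em weakly tame} if, for each
exhaustion function $\rho$ and each function $\zeta$ on $D$, some
$\phi\in\Aut(X)$ satisfies $\rho\circ\phi\ge\zeta$ on $D$. It is
{\em strongly tame} if all injections $D\to D$ extend to automorphisms.

\subsection{Axioms}
A {\em shear pair} $(v,f)$ on $X$ consists of a complete vector field
$v\not\equiv0$ and a non-constant $f\in\cO(X)$ with $v(f)=0$. We call such an
$f$ a {\em first integral} and write $\cF$ for the set of all first integrals.
We say that $X$ {\em admits an overshear} if there are a shear pair $(v,f)$
and a function $\tau\in\cO(X)$ with $v(\tau)\not\equiv0$ and $v(v(\tau))=0$.

\begin{definition}[\cite{W3}, Definition 2.1]
A complex manifold $X$ is an {\em $RR$-space} if there is a family $\cT$ of
infinite discrete subsets such that the following hold.
\begin{enumerate}[label=(RR\arabic*)]
\item For $D,D'\in\cT$, each injection $D\to D'$ is the restriction of an
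automorphism of $X$.
\item For some exhaustion function $\rho$ and some unbounded sequence $R_k>0$,
the family $\cT$ contains all infinite sets $D$ with
\begin{equation}\label{sparse}
\#\{x\in D:\rho(x)\le R_k\}\le k\qquad\forall k\in\N.
\end{equation}
\item $\cT$ is invariant under $\Aut(X)$.
\item $X$ carries a shear pair.
\end{enumerate}
\end{definition}

As observed in \cite{W3}, the axioms (RR1)--(RR3) force $\cT$ to be the family
of weakly tame sets, and also the family of strongly tame sets. Indeed, members
of $\cT$ are strongly tame, strongly tame sets are weakly tame, and a weakly
tame set has an image satisfying \eqref{sparse}. In this situation we just say
{\em tame}.

\subsection{Main results}
A manifold has the {\em density property} if its complete vector fields
generate a dense Lie subalgebra of the Lie algebra of all vector fields. The
{\em volume density property} is the same condition for the vector fields
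preserving a given holomorphic volume form \cite{V}.

\begin{theorem}\label{main}
Let $X$ be a Stein manifold of dimension at least two.
\begin{enumerate}
\item (Theorem~\ref{dp-tame}) If $X$ has the density property or the volume
density property, then $X$ satisfies (RR1), (RR2) and (RR3).
\item (Theorem~\ref{dichotomy}) If $X$ is an $RR$-space, then exactly one of
the following holds:
\begin{itemize}
\item $X$ has the density property;
\item the canonical bundle of $X$ carries a flat holomorphic connection which
is invariant under $\Aut(X)$.
\end{itemize}
\item (Corollaries~\ref{overshear} and~\ref{affine}) Assume that $X$ admits an
overshear, for example that $X$ is affine algebraic with a non-trivial
algebraic $(\C,+)$-action. Then $X$ is an $RR$-space if and only if it has the
density property.
\end{enumerate}
\end{theorem}

The link between the two directions is a description of $RR$-spaces which does
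not mention discrete sets. We call $X$ {\em $\cF$-convex} if $\cF\ne\emptyset$
and the hull
\[
\widehat K=\{x\in X:|f(x)|\le\max\nolimits_K|f|\ \ \forall f\in\cF\}
\]
of every non-empty compact set $K$ is compact.

\begin{theorem}[see \S\ref{s-first}]\label{criterion}
A complex manifold $X$ is an $RR$-space if and only if it is $\cF$-convex and
$\Aut(X)$ acts $2$-transitively on it.
\end{theorem}

\subsection{Examples of $RR$-spaces}
A smooth affine variety is {\em flexible} if its tangent spaces are spanned by
the vector fields of algebraic $(\C,+)$-actions.

\begin{theorem}[see \S\ref{s-affine}]\label{examples}
The following manifolds are $RR$-spaces:
\begin{enumerate}
\item affine homogeneous spaces of linear algebraic groups, of dimension at
least two;
\item smooth flexible affine surfaces;
\item smooth flexible affine varieties with an effective algebraic action of a
connected reductive group of dimension at least two;
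\item products $Y\times\C$, where $Y$ is a smooth flexible affine variety of
positive dimension.
\end{enumerate}
Those in $(ii)$--$(iv)$ have the density property.
\end{theorem}

Part $(i)$ removes the hypothesis on characters from \cite{W2}, \cite{W3} and
the hypotheses on group and stabilizer from \cite{D}. Dvorsky also bounds the
number of flows needed to normalize a sparse sequence; our method gives no such
bound. For the surfaces in $(ii)$ the density property was known for certain
families, see \cite{A}.

\subsection{Additional properties}
In \cite{W3}, \S2.5, two further statements are expected to hold for
$RR$-spaces. The first one is true.

\begin{theorem}[see \S\ref{s-union}]\label{union}
Let $X$ be an $RR$-space, or a manifold as in Theorem~\ref{main}$(i)$. Then
every infinite discrete subset of $X$ is the disjoint union of two tame sets.
\end{theorem}

The second one says that in an affine $RR$-space each tame set can be moved
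into an algebraic curve isomorphic to $\C$. This fails for $(\C^*)^2$, which is
an $RR$-space by Theorem~\ref{examples} and contains no such curve.

\subsection{Conjectures}\label{ss-conj}
Three questions remain.

First, we do not know whether the density property implies the existence of a
shear pair. This is all that is missing in one direction of (C2).

Second, we cannot exclude the second alternative in Theorem~\ref{main}$(ii)$.
By Corollary~\ref{torus}, (C2) holds for $(\C^*)^n$ if and only if some
automorphism of $(\C^*)^n$ fails to preserve the Haar form up to sign. The
existence of such an automorphism is a well-known open problem, see \cite{FK}.

Third, Theorem~\ref{main}$(iii)$ shows that (C1) is equivalent to the density
property of all smooth flexible affine varieties of dimension at least two.
Theorem~\ref{criterion} reduces this to their $\cF$-convexity, which we do not
prove in general.

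\section{Preparations}

\subsection{The automorphism group}
Let $d$ be the distance function of a complete Riemannian metric on $X$. For
$K$ compact and $\varepsilon>0$ put
\[
U(K,\varepsilon)=\{\phi\in\Aut(X):d(\phi(x),x)<\varepsilon\ \ \forall x\in K\}.
\]
These sets form a neighbourhood basis of the identity in $\Aut(X)$.

\begin{lemma}\label{inverse}
Let $C\subset\Int K$ be compact. If $\varepsilon$ is small enough, then
$\phi\in U(K,\varepsilon)$ implies $\phi^{-1}\in U(C,\varepsilon)$.
\end{lemma}

\begin{proof}
Assume that the closed balls of radius $r>2\varepsilon$ about the points of $C$
lie in $K$. Let $B$ be the open $r$-ball about $x\in C$. The open ball of
radius $r-\varepsilon$ about $x$ is connected, contains $\phi(x)$ and misses
$\phi(\partial B)$. So it lies in $\phi(B)$. Thus $\phi^{-1}(x)\in K$, and the
claim follows.
\end{proof}

\subsection{Complete vector fields}
Let $G\subset\Aut(X)$ be the group generated by the flows of all complete
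vector fields. Let $\cL$ be the closure of the linear span of these fields.
The next lemma is standard, compare \cite{V}, \cite{KK1}.

\begin{lemma}\label{basic}
Let $v$ be a complete vector field with flow $\phi_t$.
\begin{enumerate}
\item $\cL$ is an $\Aut(X)$-invariant Lie algebra. Hence $X$ has the density
property if and only if $\cL$ contains all vector fields.
\item If $v(f)=0$ and $h$ is a polynomial, then $h(f)v$ is complete, with flow
$x\mapsto\phi_{t\,h(f(x))}(x)$.
\item If $v(v(\tau))=0$, then $\tau v$ is complete.
\item Any finitely many elements of $G$ occur in a family $g_t\in G$,
$t\in\C^N$, with $g_0=\id$ and $g_t(x)$ holomorphic in $(t,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$ use $[v,w]=\lim_{t\to0}(\phi_t^*w-w)/t$. Part $(ii)$ is clear. In
$(iii)$ the flow is $x\mapsto\phi_{s}(x)$ with
$s=\tau(x)\int_0^t e^{r\,v(\tau)(x)}dr$. For $(iv)$ write the given elements as
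products of flow maps, multiply all these products, and let the times vary
independently.
\end{proof}

For a manifold $Y$ let $Y^{(k)}$ be the space of $k$-tuples of distinct points.
It is connected if $Y$ is a connected complex manifold of positive dimension.
We say that $\cL$ {\em spans at} $a\in X^{(k)}$ if the evaluation map
$\cL\to\bigoplus_iT_{a_i}X$ is onto.

\begin{lemma}\label{local}
If $\cL$ spans at $a\in X^{(k)}$ and $U$ is a neighbourhood of the identity,
then $\{g(a):g\in U\cap G\}$ is a neighbourhood of $a$. If $\cL$ spans at every
point of $X^{(k)}$, then $G$ is transitive on $X^{(k)}$.
\end{lemma}

\begin{proof}
Finitely many complete fields span $\bigoplus_iT_{a_i}X$. Composing their flows
and applying the result to $a$ gives a map $\C^N\to X^{(k)}$ which is a
submersion at $0$. In the second statement all orbits are therefore open.
\end{proof}

\subsection{Stein manifolds}
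We use Cartan's theorems and the Oka--Weil theorem freely, see \cite{F}. If $X$
is Stein with $\dim X\ge2$ and $K$ is compact and $\cO(X)$-convex, then
$X\setminus K$ is connected. Indeed, $X$ has only one end, and by the maximum
principle no component of $X\setminus K$ is relatively compact.

\section{Free compact sets}\label{s-free}

\subsection{Definitions}
Let $K\subset X$ be compact and $a,b\in(X\setminus K)^{(k)}$. We write
$a\to_Kb$ if for every $\varepsilon>0$ there is a $\phi\in U(K,\varepsilon)$
with $d(\phi(a_i),b_i)<\varepsilon$ for all $i$. This relation is transitive:
choose the automorphism for the second step first, and then the one for the
first step with a sufficiently small error.

\begin{definition}
A compact set $K$ is {\em free} if $a\to_Kb$ for all $k$ and all
$a,b\in(X\setminus K)^{(k)}$.

A non-compact manifold $X$ is {\em mobile} if $\cL$ spans at every tuple of
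distinct points and every compact set lies in a free compact set.

A discrete set $D$ is {\em evasive} if every compact set lies in a compact set
$K$ with the following property: for each $\varepsilon>0$ and each compact $C$
there is a $\theta\in U(K,\varepsilon)$ with
$\theta(D\setminus K)\cap C=\emptyset$.
\end{definition}

Automorphisms map free sets to free sets and evasive sets to evasive sets.
Subsets of evasive sets are evasive.

In the rest of this section $X$ is mobile. By Lemma~\ref{local} the empty set
is free. We fix non-empty free compact sets $K_1,K_2,\ldots$ with
$K_m\subset\Int K_{m+1}$ and $\bigcup_m K_m=X$.

\subsection{Threshold sequences}
In \cite{W3} and \cite{D} the numbers $R_k$ come from measure estimates for an
explicit family of projections. We use compactness instead.

\begin{proposition}\label{threshold}
For each exhaustion function $\rho$ there is a sequence $R_k\to\infty$ such
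that every set $D$ satisfying \eqref{sparse} is discrete and evasive.
\end{proposition}

\begin{proof}
Fix $m\le k$. The subset
\[
Z=\{x\in X:d(x,K_m)\ge1/k\}\cup\{\infty\}
\]
of the one-point compactification of $X$ is compact. Automorphisms extend to
this compactification by fixing $\infty$. For $\theta\in U(K_m,1/k)$ the set
\[
O_\theta=\{z\in Z^k:\theta(z_i)\notin K_k\ \ \forall i\}
\]
is open in $Z^k$. Since $K_m$ is free, any finite subset of $X\setminus K_m$ is
moved into $X\setminus K_k$ by some $\theta\in U(K_m,1/k)$. Hence the sets
$O_\theta$ cover $Z^k$. Let $E_{m,k}$ be a finite set of $\theta$'s which
suffices. Choose $R_k>k$ such that
\[
\rho<R_k\ \text{ on }\ \theta^{-1}(K_k)\qquad
\forall m\le k,\ \forall\theta\in E_{m,k}.
\]

Let $D$ satisfy \eqref{sparse}. It is clearly discrete. Let $m$, $\varepsilon$
and $C$ be given. Take $k\ge m$ so large that $1/k<\varepsilon$,
$C\subset K_k$, and $d(x,K_m)\ge1/k$ for all $x\in D\setminus K_m$. At most $k$
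points of $D\setminus K_m$ satisfy $\rho\le R_k$. Adding copies of $\infty$, we
regard them as a point of $Z^k$. So some $\theta\in E_{m,k}$ moves all of them
out of $K_k$. The other points of $D\setminus K_m$ lie outside
$\theta^{-1}(K_k)$ by the choice of $R_k$. Thus
$\theta(D\setminus K_m)\cap C=\emptyset$.
\end{proof}

\subsection{Extending bijections}

\begin{lemma}\label{key}
Let $D$ be evasive, $K$ free, $C$ compact and $\varepsilon>0$. Let $A\subset D$
be a finite set containing $D\cap K$. Let $\alpha:A\to X$ be an injection which
fixes each point of $D\cap K$ and maps $A\setminus K$ into $X\setminus K$.

Then there is a $\phi\in U(K,\varepsilon)$ with $\phi|_A=\alpha$ and
$\phi(D\setminus A)\cap C=\emptyset$.
\end{lemma}

\begin{proof}
Choose $K'\supset K\cup A$ as in the definition of an evasive set and put
$A'=D\cap K'$. Extend $\alpha$ to an injection $A'\to X$ which maps
$A'\setminus A$ into $X\setminus(K\cup C)$.

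Let $C'$ be a compact neighbourhood of $C$. Let $U$ be a neighbourhood of the
identity such that each $\chi\in U$ satisfies $\chi^{-1}(C)\subset C'$, and
$d(\chi(x),x)<\varepsilon/2$ whenever $d(x,K)\le\varepsilon/2$. By
Lemmas~\ref{inverse} and~\ref{local} there is a $\delta\in(0,\varepsilon/2)$
with the following property: for each map $\beta:A'\to X$ with
$d(\beta,\alpha)<\delta$ there is a $\chi\in U$ with $\chi\circ\beta=\alpha$.

Since $K$ is free, there is a $\psi\in U(K,\delta)$ with
$d(\psi,\alpha)<\delta$ on $A'$. Both conditions remain true for
$\psi\circ\theta$ if $\theta$ is close enough to the identity on $K'$. Since $D$
is evasive, we may choose such a $\theta$ with
\[
\theta(D\setminus A')\cap\psi^{-1}(C')=\emptyset.
\]
Take $\chi\in U$ such that $\phi=\chi\circ\psi\circ\theta$ equals $\alpha$ on
$A'$. Then $\phi\in U(K,\varepsilon)$. The points of $A'\setminus A$ are mapped
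outside $C$ by the choice of $\alpha$. The points of $D\setminus A'$ are mapped
outside $C$ because $\chi^{-1}(C)\subset C'$.
\end{proof}

The next proof is a back-and-forth argument of the kind familiar from
Anders\'en--Lempert theory; compare \cite{AU1}, Proposition~2.4.

\begin{proposition}\label{extend}
Every bijection $\sigma:D\to D'$ between evasive sets extends to an
automorphism of $X$.
\end{proposition}

\begin{proof}
A {\em partial solution} for $\sigma$ is a pair $(F,Q)$, with $F\in\Aut(X)$ and
$Q$ free, such that
\[
F=\sigma\text{ on }D\cap Q,\qquad F(D\cap Q)=D'\cap F(Q).
\]
Then $(F^{-1},F(Q))$ is a partial solution for $\sigma^{-1}$. The pair
$(\id,\emptyset)$ is a partial solution.

Let $(F,Q)$ be a partial solution and $Q^+\supset Q$ a free set. Apply
Lemma~\ref{key} to the evasive set $F^{-1}(D')$, with $K=Q$, $C=Q^+$ and
\[
A=F^{-1}(\sigma(D\cap Q^+)),\qquad \alpha(F^{-1}(\sigma(x)))=x .
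\]
Its hypotheses hold because $(F,Q)$ is a partial solution. We obtain
$\phi\in U(Q,\varepsilon)$ such that $(F',Q^+)$ is a partial solution, where
$F'=F\circ\phi^{-1}$. Let $C_1\subset\Int Q$ and $C_2\subset\Int F(Q)$ be
compact. If $\varepsilon$ is small, then $F'$ is as close to $F$ on $C_1$ as we
wish, by Lemma~\ref{inverse}. Likewise $F'^{-1}$ is as close to $F^{-1}$ on
$C_2$ as we wish, and $C_2\subset\Int F'(Q^+)$.

The same step for $\sigma^{-1}$ enlarges the set $F(Q)$ instead of $Q$.
Performing the two steps alternately, we obtain partial solutions $(F_j,Q_j)$
such that $K_j\subset\Int Q_j\cap\Int F_j(Q_j)$ and
\[
d(F_{j+1},F_j)<2^{-j},\qquad d(F_{j+1}^{-1},F_j^{-1})<2^{-j}
\qquad\text{on }K_j.
\]
Thus $F_j$ and $F_j^{-1}$ converge locally uniformly to mutually inverse
holomorphic maps. For $x\in D$ we have $F_j(x)=\sigma(x)$ as soon as
$x\in K_j$.
\end{proof}

\begin{theorem}\label{mobile}
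A mobile manifold satisfies (RR1), (RR2) and (RR3). Its tame sets are the
infinite evasive sets.
\end{theorem}

\begin{proof}
Let $\cT$ be the family of infinite evasive sets. Then (RR3) is clear and (RR2)
is Proposition~\ref{threshold}. An injection $D\to D'$ is a bijection onto an
evasive subset of $D'$. So (RR1) follows from Proposition~\ref{extend}.
\end{proof}

\section{Manifolds with the density property}

\begin{theorem}\label{dp-tame}
Let $X$ be a Stein manifold of dimension $n\ge2$ with the density property or
the volume density property. Then $X$ is mobile, and hence satisfies (RR1),
(RR2) and (RR3).
\end{theorem}

\begin{proof}
Let $K$ be an $\cO(X)$-convex compact set, possibly empty, and let
$a\in(X\setminus K)^{(k)}$. Choose pairwise disjoint open sets $V_0\supset K$
and $V_i\ni a_i$, where the $V_i$ with $i\ge1$ are coordinate neighbourhoods.
In the volume case we take coordinates in which the volume form is
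$\omega=dz_1\wedge\dots\wedge dz_n$. The set $K\cup\{a_1,\dots,a_k\}$ is
$\cO(X)$-convex. So it has an $\cO(X)$-convex compact neighbourhood
$N\subset\bigcup_{i\ge0} V_i$.

Let $\eta_0$ be a vector field which is zero on $V_0$ and constant on each
$V_i$, $i\ge1$. We claim that $\eta_0$ is a locally uniform limit on $\Int N$
of elements of $\cL$. In the presence of the density property this is the
Oka--Weil theorem. In the volume case write $\iota_{\eta_0}\omega=d\beta_0$,
where the $(n-2)$-form $\beta_0$ is zero on $V_0$ and has linear coefficients
on the other $V_i$. Approximate $\beta_0$ on $N$ by global holomorphic forms
$\beta$. The fields $\eta$ defined by $\iota_\eta\omega=d\beta$ preserve
$\omega$, so they belong to $\cL$. This proves the claim.

Taking $K=\emptyset$, we see that $\cL$ spans at every tuple.

For general $K$ choose open coordinate balls $B_i\subset\Int N$ about the
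points $a_i$. Given $b,c\in\prod B_i$, let $\eta_0=c_i-b_i$ on $V_i$.
Approximate $\eta_0$ by a finite sum $\eta$ of complete fields. The flow of
$\eta$ exists on $K\cup\{b_1,\dots,b_k\}$ for $0\le t\le1$. Its time-one map is
close to the identity on $K$ and sends $b$ close to $c$. By the Lie--Trotter
product formula (\cite{F}, \S4.8) this map is a uniform limit, on that compact
set, of elements of $G$. Hence $b\to_Kc$.

Since $\to_K$ is transitive and $(X\setminus K)^{(k)}$ is connected, $K$ is
free. Every compact set lies in an $\cO(X)$-convex one, so $X$ is mobile.
\end{proof}

\section{First integrals}\label{s-first}

If $(v,f)$ is a shear pair and $g\in\Aut(X)$, then $(g^*v,f\circ g)$ is a shear
pair. The following lemma is essentially contained in \cite{W3}, \S5.

\begin{lemma}\label{conj-span}
Let $\Gamma$ be a group with $G\subset\Gamma\subset\Aut(X)$ which acts
$2$-transitively, and let $v\not\equiv0$ be a complete vector field. Then the
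fields $g^*v$, $g\in\Gamma$, span every tangent space.
\end{lemma}

\begin{proof}
By transitivity they span a subbundle of positive rank. It is invariant under
$\Gamma$, hence under the flows of the fields $g^*v$, so it is involutive. The
group $\Gamma$ permutes the leaves of the resulting foliation. By
$2$-transitivity any two points lie on a common leaf. Thus there is only one
leaf, and it has full dimension.
\end{proof}

\begin{lemma}\label{generic}
Assume that $\Aut(X)$ is $2$-transitive, and let $(v,f)$ be a shear pair.
\begin{enumerate}
\item $G$ is $2$-transitive.
\item Let $A\subset X$ be finite, $p\in A$, and $U$ a neighbourhood of the
identity. Then $T_pX$ is spanned by the vectors $(g^*v)_p$ for those
$g\in U\cap G$ for which $f\circ g$ is injective on $A$.
\item $\cL$ spans at every tuple of distinct points.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $n=\dim X$. By Lemma~\ref{conj-span} there are shear pairs
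$(v_i,f_i)$, $1\le i\le n$, such that the $v_i$ are independent on a dense open
set. Choose $p,q$ in this set with $f_i(p)\ne f_i(q)$ for all $i$. The complete
fields $(f_i-f_i(q))v_i$ vanish at $q$ and span $T_pX$. The same holds with $p$
and $q$ interchanged. So $\cL$ spans at $(p,q)$, and by $2$-transitivity at
every point of $X^{(2)}$. Now apply Lemma~\ref{local}.

$(ii)$ By $(i)$ and Lemma~\ref{conj-span} there are finitely many $g\in G$ such
that the vectors $(g^*v)_p$ span $T_pX$ and the functions $f\circ g$ separate
the points of $A$. Put them into a family $g_t$ as in
Lemma~\ref{basic}$(iv)$. Then $f\circ g_t$ is injective on $A$ for all $t$
outside a proper analytic subset of $\C^N$. The values of the holomorphic map
$t\mapsto(g_t^*v)_p$ span $T_pX$. By the identity theorem, so do its values on
any non-empty open set.

$(iii)$ Multiply each field $g^*v$ from $(ii)$ by a polynomial in $f\circ g$
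which equals $1$ at $p$ and $0$ on $A\setminus\{p\}$.
\end{proof}

\begin{proposition}\label{convex-mobile}
If $X$ is $\cF$-convex and $\Aut(X)$ is $2$-transitive, then $X$ is Stein and
mobile.
\end{proposition}

\begin{proof}
The first integrals separate points, and $X$ is holomorphically convex. So $X$
is Stein. The existence of a shear pair forces $n=\dim X\ge2$. By
Lemma~\ref{generic}$(iii)$ it remains to show that every compact set with
$K=\widehat K$ is free. Such a set is $\cO(X)$-convex, so
$(X\setminus K)^{(k)}$ is connected.

Consider a tuple $b\in(X\setminus K)^{(k)}$, an index $i$ and a shear pair
$(v,f)$ such that
\begin{equation}\label{peak}
|f(b_i)|>\max\nolimits_K|f|,\qquad f\text{ is injective on }\{b_1,\dots,b_k\}.
\end{equation}
Let $\phi_t$ be the flow of $v$, and let $b'$ arise from $b$ by replacing $b_i$
with $\phi_t(b_i)$. Put
\[
h_N(z)=\Big(\frac z{f(b_i)}\Big)^N\prod_{l\ne i}
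\frac{z-f(b_l)}{f(b_i)-f(b_l)}.
\]
The time-$t$ map of $h_N(f)v$ sends $b$ to $b'$. As $N\to\infty$, it tends to
the identity uniformly on $K$. Hence $b\to_Kb'$. Since $b'$ also satisfies
\eqref{peak}, we have $b'\to_Kb$ as well.

Now fix $a\in(X\setminus K)^{(k)}$. As $a_i\notin\widehat K$, some first
integral $f$ satisfies $|f(a_i)|>\max_K|f|$. This inequality persists for
$f\circ g$ if $g$ is near the identity. By Lemma~\ref{generic}$(ii)$ there are
$n$ shear pairs which satisfy \eqref{peak} for $a$ and $i$, and whose vector
fields form a basis of $T_{a_i}X$. Condition \eqref{peak} is open in the tuple.
So we may perform the resulting $nk$ moves one after the other, with small
times. By the inverse function theorem we reach every $b$ near $a$. Thus
$a\to_Kb\to_Ka$ for all $b$ near $a$, and connectedness shows that $K$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
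The conditions are sufficient by Proposition~\ref{convex-mobile} and
Theorem~\ref{mobile}.

Conversely, let $X$ be an $RR$-space. Call a sequence of distinct points $x_j$
{\em fast} if $\rho(x_j)>\max(R_1,\dots,R_j)$ for all $j$. A fast sequence
satisfies \eqref{sparse}, even after one point has been added. By (RR1) any
tame set can be mapped onto a fast sequence. So adding a point to a tame set
gives a tame set. Hence any finite set lies in a tame set, and (RR1) shows that
$\Aut(X)$ is $2$-transitive. This argument is taken from \cite{W3}.

Let $f\in\cF$. If $f$ were bounded, it would be annihilated by all complete
fields, by Liouville's theorem. This contradicts Lemma~\ref{conj-span}. So
there is a fast sequence $b_j$ with $|f(b_j)|\to\infty$. Suppose that some
$\widehat K$ is not compact. Being closed, it contains a fast sequence $a_j$.
By (RR1) there is an automorphism $\phi$ with $\phi(a_j)=b_j$ for all $j$. Then
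$f\circ\phi\in\cF$ is unbounded on $\widehat K$, which is absurd.
\end{proof}

\section{From the axioms to the density property}

In this section $X$ is an $RR$-space of dimension $n$. By the previous section
$X$ is Stein and $\cF$-convex, $n\ge2$, and Lemma~\ref{generic} applies.

\subsection{Jets of complete vector fields}
Fix $p\in X$ and put $T=T_pX$. Let $\cL_0$ consist of the fields in $\cL$ which
vanish at $p$, and $\cL_1$ of those which vanish at $p$ to order at least two.
Let $\fg_0\subset\mathfrak{gl}(T)$ be the Lie algebra of linear parts of
elements of $\cL_0$. Let $\fg_1\subset S^2T^*\otimes T$ be the space of
quadratic parts of elements of $\cL_1$. By homogeneity the choice of $p$ is
irrelevant. Taking brackets shows that $\fg_1$ is a $\fg_0$-module, and that
$\partial_uq\in\fg_0$ for $u\in T$, $q\in\fg_1$. We write
$\dv:S^2T^*\otimes T\to T^*$ for the divergence.

We need the following classical theorem of Cartan, see \cite{GQS}: {\em an
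irreducible complex Lie subalgebra of $\mathfrak{gl}(T)$ which contains an
element of rank one is $\mathfrak{sl}(T)$, $\mathfrak{gl}(T)$,
$\mathfrak{sp}(T)$ or $\mathfrak{csp}(T)=\mathfrak{sp}(T)\oplus\C\id$.}

\begin{lemma}\label{jets}
\begin{enumerate}
\item For $f\in\cF$ the differentials $d(f\circ g)_p$, $g\in G$, span $T^*$.
\item $\fg_0$ is one of the four algebras above.
\item Either $\fg_1\subset\ker\dv$, or $\fg_1=S^2T^*\otimes T$ and
$\fg_0=\mathfrak{gl}(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ By transitivity the common kernel of the forms $d(f\circ g)$ is a
subbundle of $TX$. All functions $f\circ g$ are constant along the integral
curves of its local sections. These functions separate points, so the subbundle
is zero.

$(ii)$ Fix a shear pair $(v,f)$. For $g\in G$ put $\ell=d(f\circ g)_p$ and
$u=(g^*v)_p$. The complete field $(f\circ g-f(g(p)))\,g^*v$ has linear part
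$\ell\otimes u$. For suitable $g$ this has rank one. Let $0\ne V\subsetneq T$
be a subspace. By $(i)$ some $g$ gives $\ell|_V\ne0$, and by
Lemma~\ref{conj-span} some $g$ gives $u\notin V$. A generic member of a family
as in Lemma~\ref{basic}$(iv)$ has both properties, and then $\ell\otimes u$
does not preserve $V$. Hence $\fg_0$ is irreducible.

$(iii)$ For $q\in\fg_1$ the derivative $Dq(x)$ lies in $\fg_0$ for every
$x\in T$. If $\fg_0\subset\mathfrak{sl}(T)$, this gives $\dv q=0$. Next let
$\fg_0=\mathfrak{csp}(T)$ with $n\ge4$, and let $\omega_0$ be the symplectic
form. Then $L_q\omega_0=\lambda\omega_0$ with a linear function $\lambda$.
Applying $d$ gives $d\lambda\wedge\omega_0=0$. So $\lambda=0$, and again
$\dv q=0$.

There remains $\fg_0=\mathfrak{gl}(T)$. The module $S^2T^*\otimes T$ is the sum
of the two non-isomorphic irreducible modules $\ker\dv$ and $T^*$. Using
$(f\circ g-f(g(p)))^2g^*v$ we find a non-zero element $\ell^2u\in\fg_1$ with
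$\ell(u)=0$. Hence $\fg_1$ contains $\ker\dv$, and the claim follows.
\end{proof}

\begin{proposition}\label{connection}
The canonical bundle of $X$ carries an $\Aut(X)$-invariant flat holomorphic
connection if and only if $\fg_1\subset\ker\dv$.
\end{proposition}

\begin{proof}
Suppose that there is such a connection, and let $\mu$ be a horizontal volume
form near $p$. Flows multiply $\mu$ by constants. So all elements of $\cL$ have
constant $\mu$-divergence near $p$, and $\fg_1\subset\ker\dv$.

Conversely, assume $\fg_1\subset\ker\dv$. Use coordinates $x$ centred at $p$.
The value of a connection at $p$ is given by its horizontal $1$-jet
$(1+\theta(x))\,dx_1\wedge\dots\wedge dx_n$, where $\theta\in T^*$. Consider
the condition that the divergence of each $\eta\in\cL_0$ with respect to this
form is critical at $p$. It does not depend on the coordinates, and it reads
\begin{equation}\label{fixed}
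c(\eta)+\theta\circ D\eta(p)=0\quad\forall\eta\in\cL_0,
\qquad\text{where }c(\eta)=d(\dv\eta)_p.
\end{equation}
Since $\dv[\eta,\xi]=\eta(\dv\xi)-\xi(\dv\eta)$, the map $c:\cL_0\to T^*$ is a
cocycle. By assumption it vanishes on $\cL_1$, so it descends to $\fg_0$. The
algebra $\fg_0$ is reductive and $T^*$ is a non-trivial irreducible module.
Hence $H^0(\fg_0,T^*)=H^1(\fg_0,T^*)=0$, and \eqref{fixed} has exactly one
solution $\theta$.

Doing this at every point, we obtain a connection $\nabla$. By uniqueness it is
$\Aut(X)$-invariant. It is holomorphic, because the points near $p$ have the
form $g_t(p)$ for a holomorphic family $g_t$ which is submersive at $p$.

The curvature $\Omega$ of $\nabla$ is an invariant $2$-form. Suppose
$\Omega\ne0$. As $\fg_0$ is irreducible, $\Omega$ is non-degenerate, and
$\Omega^{n/2}$ is an invariant volume form. The flat connection for which this
form is horizontal satisfies \eqref{fixed}, so it equals $\nabla$. This
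contradicts $\Omega\ne0$.
\end{proof}

\subsection{Differential operators with values in $\cL$}
In this subsection we assume $\fg_1=S^2T^*\otimes T$, so that
$\fg_0=\mathfrak{gl}(T)$.

Kaliman and Kutzschebauch \cite{KK1} prove the density property by finding a
non-zero $\cO(X)$-submodule of $\cL$. They obtain it from brackets of shears
and overshears of a ``compatible pair'' of fields; see \cite{AFHKS} for a
version with more fields. We have no such compatibility. We first find the
image of a differential operator inside $\cL$, and then lower its order to
zero.

For $W\subset X$ open, let $\cL_W$ be the closure of $\cL|_W$ in the space of
vector fields on $W$. Let $\cM_W$ be the space of holomorphic differential
operators $\Theta$ of finite order on $W$, from functions to vector fields,
with $\Theta(\cO(W))\subset\cL_W$. For $\Theta\in\cM_W$, $b\in\cO(W)$ and
$\eta\in\cL$, the operators $\Theta\circ b$, $\Theta\circ\eta$ and
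$\ad_\eta\circ\Theta$ again belong to $\cM_W$.

\begin{lemma}\label{exists}
Every compact set $K$ lies in a connected Stein open set $W$ with $\cM_W\ne0$.
\end{lemma}

\begin{proof}
{\em Step 1.} We may assume that $K$ is connected. Let $K'$ be a compact
neighbourhood of $\widehat K$. There are $f_1,\dots,f_k\in\cF$ with $|f_i|<1$
on $K$ and $\max_i|f_i|>1$ on $\partial K'$. The first integrals separate
points and, by Lemma~\ref{jets}$(i)$, tangent vectors. Adding further ones,
suitably scaled, we may assume that $\pi=(f_1,\dots,f_k)$ is injective and
immersive on $K'$. Let $\Delta\subset\C^k$ be the unit polydisc, and let $W$ be
the component of $K'\cap\pi^{-1}(\Delta)$ containing $K$. Then $W$ is open and
$\pi$ embeds it as a closed submanifold of $\Delta$. Choose $v_i$ such that
$(v_i,f_i)$ is a shear pair.

{\em Step 2.} Call a linear map $\Theta:\C[t_1,\dots,t_j]\to\cL$
{\em admissible} if
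\begin{equation}\label{admissible}
\Theta(P)=\sum_{|\alpha|\le r}(\partial^\alpha P)(f_1,\dots,f_j)\,\xi_\alpha
\end{equation}
for some $r$ and some vector fields $\xi_\alpha$ on $X$. We construct non-zero
admissible maps $\Theta_j$ for $j=1,\dots,k$, starting with
$\Theta_1(P)=P(f_1)v_1$.

Suppose that $\xi=\Theta_j(P_0)\ne0$, and write $(v,f)=(v_{j+1},f_{j+1})$.
Choose a point at which neither $\xi$ nor $df$ vanishes. Since
$\fg_0=\mathfrak{gl}(T)$, some $\eta\in\cL$ vanishing there satisfies
$[\eta,\xi](f)\not\equiv0$. The map $\ad_\eta\circ\Theta_j$ is admissible. So
we may assume $\Theta_j(P_0)(f)\not\equiv0$. For polynomials $P(t_1,\dots,t_j)$
and $h(t_{j+1})$ put
\begin{align*}
\Theta_{j+1}(Ph)&=[h(f)v,\Theta_j(P)]\\
&=h(f)\,[v,\Theta_j(P)]-h'(f)\,\Theta_j(P)(f)\,v .
\end{align*}
The first line shows that the values lie in $\cL$. The second shows that the
linear extension is admissible. It is non-zero, because
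\[
\Theta_{j+1}(P_0t_{j+1})-f\,\Theta_{j+1}(P_0)=-\Theta_j(P_0)(f)\,v\not\equiv0.
\]

{\em Step 3.} Let $\Theta=\Theta_k$ and $\Theta(P_0)\ne0$. Formula
\eqref{admissible} defines a vector field $\Theta(F)$ on $W$ for each function
$F$ holomorphic near $\pi(W)$. It depends only on $F$ modulo
$\mathcal I^{r+1}$, where $\mathcal I$ is the ideal sheaf of $\pi(W)$. By
Theorem~B, $F$ agrees modulo $\mathcal I^{r+1}$ with a holomorphic function on
$\Delta$, and this function is a limit of polynomials. Hence
$\Theta(F)\in\cL_W$.

By the Docquier--Grauert theorem (\cite{F}, \S3.3) there is a holomorphic
retraction $R$ of a neighbourhood of $\pi(W)$ onto $\pi(W)\simeq W$. The map
$a\mapsto\Theta(P_0\cdot(a\circ R))$ belongs to $\cM_W$, and it does not vanish
at $a=1$.
\end{proof}

The computation in the next proof is of the kind used by Rudakov \cite{Ru} to
exclude singular vectors in modules over the Lie algebra of formal vector
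fields.

\begin{lemma}\label{lower}
Let $W$ be a connected Stein open set with $\cM_W\ne0$. Then $\cM_W$ contains a
non-zero operator of order zero.
\end{lemma}

\begin{proof}
Let $m$ be the least order of a non-zero element of $\cM_W$, and suppose
$m\ge1$. Let $M\subset\cM_W$ consist of the operators of order at most $m$. The
symbol $\sigma(\Theta)$ of $\Theta\in M$ is a section of $TW\otimes S^mTW$, and
$\sigma(\Theta\circ b)=b\,\sigma(\Theta)$. By minimality $\sigma$ is injective
on $M$. Choose $p\in W$ such that the space $\{\sigma(\Theta)(p):\Theta\in M\}$
has the largest possible dimension $r\ge1$. Choose
$\Theta_1,\dots,\Theta_r\in M$ whose symbols are independent at $p$.

In coordinates $x$ centred at $p$, an operator
$\Theta=\sum\xi_\alpha\partial^\alpha$ has the formal transpose
\[
\Theta^t(s)=\sum(-1)^{|\alpha|}\partial^\alpha\langle s,\xi_\alpha\rangle,
\]
which acts on $1$-forms $s$. Put $\delta_\Theta(s)=\Theta^t(s)(p)$. Then
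$\delta_{\Theta\circ b}=b(p)\delta_\Theta$.

{\em Claim: if $\Theta\in M$ and $\sigma(\Theta)(p)=0$, then
$\delta_\Theta=0$.}

Since $W$ is Stein, there are sections $\lambda_1,\dots,\lambda_r$ of the dual
bundle such that $b=\det\big(\lambda_j(\sigma(\Theta_i))\big)$ does not vanish
at $p$. Wherever $b\ne0$, the symbol $\sigma(\Theta)$ is a linear combination
of the $\sigma(\Theta_i)$, by maximality of $r$. Cramer's rule gives
$b_i\in\cO(W)$ with
\[
b\,\sigma(\Theta)=\sum b_i\,\sigma(\Theta_i)\quad\text{on }W.
\]
Evaluating at $p$ gives $b_i(p)=0$. By injectivity of $\sigma$ we have
$\Theta\circ b=\sum\Theta_i\circ b_i$. Hence $b(p)\delta_\Theta=0$, which
proves the claim.

Let $\eta\in\cL$ vanish to second order at $p$. The Lie derivative
\[
\Theta'=\ad_\eta\circ\Theta_1-\Theta_1\circ\eta
\]
belongs to $M$. Its symbol is the Lie derivative of the tensor
$\sigma(\Theta_1)$ along $\eta$, which vanishes at $p$. So
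$\delta_{\Theta'}=0$. The transposes of $\eta$ and $\ad_\eta$ are
\[
\eta^t(a)=-\eta(a)-(\dv\eta)a,\qquad
\ad_\eta^t(s)=-L_\eta s-(\dv\eta)s,
\]
and $\eta^t(a)$ vanishes at $p$. Therefore
\begin{equation}\label{singular}
\delta_{\Theta_1}\big(L_\eta s+(\dv\eta)s\big)=0\qquad\text{for all }s.
\end{equation}

Let $\ell\ne0$ be a linear function, $u$ a vector with $\ell(u)=1$, and
$\gamma$ a constant $1$-form. By our assumption on $\fg_1$ we may take
$\eta=\ell^2u+O(|x|^3)$. For $s=\ell^{m-1}\gamma$ we find
\[
L_\eta s+(\dv\eta)s=(m+1)\ell^m\gamma+2\gamma(u)\,\ell^md\ell+O(|x|^{m+1}).
\]
The functional $\delta_{\Theta_1}$ annihilates the error term. With
$\gamma=d\ell$, equation \eqref{singular} shows that it annihilates
$\ell^md\ell$. Hence it annihilates $\ell^m\gamma$ for all $\ell$ and $\gamma$.
These forms span all $1$-forms with homogeneous coefficients of degree $m$. So
$\xi_\alpha(p)=0$ for all coefficients of $\Theta_1$ with $|\alpha|=m$. This
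contradicts $\sigma(\Theta_1)(p)\ne0$.
\end{proof}

\begin{proposition}\label{full}
If $\fg_1=S^2T^*\otimes T$, then $X$ has the density property.
\end{proposition}

\begin{proof}
We follow \cite{KK1}. Let $K$ be compact and let $W$ be as in
Lemma~\ref{exists}. By Lemma~\ref{lower} the $\cO(W)$-module
\[
M_0=\{\xi:\cO(W)\xi\subset\cL_W\}
\]
is not zero. It is stable under brackets with $\eta\in\cL$, because
$a[\eta,\xi]=[\eta,a\xi]-\eta(a)\xi$.

Let $p\in W$. If $0\ne\xi\in M_0$ vanishes at $p$, then a bracket with a
suitable $\eta\in\cL$ lowers its order of vanishing, since $\cL$ spans $T_pX$.
So the values of $M_0$ at $p$ form a non-zero subspace. This subspace is
invariant under $\fg_0=\mathfrak{gl}(T)$, hence it equals $T_pX$.

Consequently finitely many $\xi_j\in M_0$ span the tangent bundle on a Stein
neighbourhood of the $\cO(W)$-convex hull of $K$. By Theorem~B any vector field
has the form $\sum a_j\xi_j$ there. By the Oka--Weil theorem the $a_j$ are
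uniform limits on $K$ of functions in $\cO(W)$. So every vector field on $X$ is
a uniform limit on $K$ of elements of $\cL$.
\end{proof}

\subsection{The alternative}

\begin{theorem}\label{dichotomy}
An $RR$-space has the density property if and only if its canonical bundle
carries no $\Aut(X)$-invariant flat holomorphic connection. This is also
equivalent to $\fg_1\not\subset\ker\dv$.
\end{theorem}

\begin{proof}
On a Stein manifold every $2$-jet is the jet of a global vector field. So the
density property implies $\fg_1\not\subset\ker\dv$. The converse follows from
Lemma~\ref{jets}$(iii)$ and Proposition~\ref{full}.
Proposition~\ref{connection} gives the remaining equivalence.
\end{proof}

\begin{corollary}\label{overshear}
A Stein manifold which admits an overshear is an $RR$-space if and only if it
has the density property.
\end{corollary}

\begin{proof}
Let $v,f,\tau$ be as in the definition of an overshear. Then (RR4) holds and
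the dimension is at least two. So the density property implies the axioms, by
Theorem~\ref{dp-tame}.

Conversely, let the manifold be an $RR$-space. Choose $p$ with $df_p\ne0$ and
$v(\tau)(p)\ne0$. The field $(f-f(p))(\tau-\tau(p))\,v$ is complete by
Lemma~\ref{basic}$(iii)$. It vanishes to second order at $p$, and its quadratic
part has divergence $v(\tau)(p)\,df_p\ne0$. Apply Theorem~\ref{dichotomy}.
\end{proof}

\section{Affine varieties}\label{s-affine}

\begin{corollary}\label{affine}
Let $X$ be a smooth affine variety of dimension $n\ge2$ with a non-trivial
algebraic $(\C,+)$-action. Then $X$ is an $RR$-space if and only if it has the
density property.
\end{corollary}

\begin{proof}
The action is the flow of a locally nilpotent derivation $v\ne0$ of $\C[X]$.
Its kernel has transcendence degree $n-1\ge1$, and local nilpotency gives a
$\tau$ with $v(\tau)\ne0=v(v(\tau))$. So $X$ admits an overshear.
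\end{proof}

The algebraic automorphisms of a smooth flexible affine variety of dimension at
least two act $k$-transitively for every $k$ (\cite{AFKKZ}, Theorem~0.1). With
Theorem~\ref{criterion} we obtain:

\begin{corollary}\label{flexible}
For a smooth flexible affine variety $X$ of dimension at least two the
following are equivalent:
\begin{enumerate}
\item $X$ is an $RR$-space.
\item $X$ has the density property.
\item $X$ is $\cF$-convex.
\end{enumerate}
They hold if finitely many first integrals define a proper map $X\to\C^k$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{examples}]
$(i)$ We may assume that the group is connected. A torus $(\C^*)^n$, $n\ge2$,
has the volume density property \cite{V} and carries the shear pair
$(z_1\partial_{z_1},z_2)$. So Theorem~\ref{dp-tame} applies. Every other affine
homogeneous space of dimension at least two has the density property, by
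\cite{KK2}. On such a space some unipotent one-parameter subgroup acts
non-trivially, since otherwise the action would factor through a torus. So
Corollary~\ref{affine} applies.

In the other cases we verify the last condition of Corollary~\ref{flexible}.

$(ii)$ Take a non-constant regular invariant of a non-trivial algebraic
$(\C,+)$-action. By $2$-transitivity and the Noether property, finitely many of
its translates $f_1,\dots,f_k$ under algebraic automorphisms define an
injective morphism $\pi:X\to\C^k$. By Zariski's main theorem, $X$ is an open
subset of a normal affine surface $Y$ to which $\pi$ extends as a finite
morphism. We show that $X=Y$.

Otherwise $Y\setminus X$ contains an irreducible curve $C$, because $X$ is
affine and $Y$ is normal. Some $f_i$ is non-constant on $C$. Let $v$ be the
field of the $(\C,+)$-action which preserves $f_i$. Take a general point
$y\in C$ and an irreducible component $Z$ through $y$ of the curve
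$\{f_i=f_i(y)\}\subset Y$. Then $Z$ meets $X$, and $v$ does not vanish
identically on $Z\cap X$. So $Z\cap X$ contains a non-trivial orbit. A
non-constant morphism from $\C$ to an affine variety has closed image. Hence
this orbit is all of $Z$, which contradicts $y\notin X$.

$(iii)$ Either the group is a torus of dimension at least two, or we obtain a
non-trivial action of $SL_2(\C)$. In the first case $\C[X]$ is spanned by
weight vectors, and each of them is invariant under a one-dimensional subtorus.
In the second case $\C[X]$ is a sum of finite-dimensional irreducible modules.
Each of these is spanned by vectors which are fixed by some unipotent
one-parameter subgroup, as is also used in \cite{D}. In both cases $\C[X]$ is
generated by first integrals.

$(iv)$ The product is flexible. The non-constant regular functions on either
factor are first integrals, and they generate $\C[Y\times\C]$.
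\end{proof}

\begin{corollary}\label{torus}
Let $n\ge2$. The torus $(\C^*)^n$ has the density property if and only if it
has an automorphism $\phi$ with $\phi^*\omega\ne\pm\omega$, where
$\omega=\bigwedge_j dz_j/z_j$.
\end{corollary}

\begin{proof}
The torus is an $RR$-space. If all automorphisms preserve $\pm\omega$, they
preserve the flat connection for which $\omega$ is horizontal. By
Theorem~\ref{dichotomy} the density property then fails.

Conversely, if the density property fails, there is an invariant connection,
say $\nabla\omega=\theta\otimes\omega$. The form $\theta$ is invariant under
translations and under inversion, so $\theta=0$. Hence every automorphism
multiplies $\omega$ by a constant. This constant is $\pm1$, because the
automorphism acts on $H^n((\C^*)^n,\Z)\simeq\Z$.
\end{proof}

\section{Union of tame sets}\label{s-union}

\begin{proof}[Proof of Theorem~\ref{union}]
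The manifold $X$ is mobile, by Theorem~\ref{criterion} and
Proposition~\ref{convex-mobile} in the first case and by Theorem~\ref{dp-tame}
in the second. Let $K_m$ be as in \S\ref{s-free}, and let $D$ be an infinite
discrete set.

Put $C_0=\emptyset$ and let $C_1$ be a compact set meeting $D$. Suppose that
$C_k$ is given. For each $m\le k$ choose $\theta_{m,k}\in U(K_m,1/k)$ which
moves the finite set $(D\cap C_k)\setminus K_m$ out of $K_k$. This is possible
because $K_m$ is free. Let $C_{k+1}$ be a compact set containing $C_k$, $K_k$,
all the sets $\theta_{m,k}^{-1}(K_k)$ with $m\le k$, and a point of
$D\setminus C_k$.

For $i=0,1$ let $D_i$ be the union of the sets $D\cap(C_{k+1}\setminus C_k)$
with $k\equiv i\bmod2$. These two sets are infinite and disjoint, and their
union is $D$. If $k\not\equiv i\bmod 2$, then $D_i$ does not meet
$C_{k+1}\setminus C_k$. Therefore
\[
\theta_{m,k}(D_i\setminus K_m)\cap K_k=\emptyset\qquad\forall m\le k.
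\]
Since $k$ can be taken arbitrarily large, $D_i$ is evasive. By
Theorem~\ref{mobile} it is tame.
\end{proof}

\end{document}
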